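\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Ricci Curvatures of Complete Conformal Metrics]
{Short Proofs of Two Theorems on Ricci Curvatures of Complete Conformal Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Shen proved that the complete conformal metric of constant negative scalar curvature
is negatively curved in a bounded convex domain of the Euclidean space, and that its Ricci
curvatures become arbitrarily large in domains of a closed manifold whose boundaries approach
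a set of low dimension. We give short proofs of both theorems. The first follows from a direct
two-point comparison. For the second, one compactness argument and the Bishop-Gromov
theorem replace the solution of the Yamabe problem, the expansions of Green's functions,
and the positive mass theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge 3$.
By the work of Loewner and Nirenberg \cite{LN} on the sphere and of Aviles and McOwen \cite{AM}
in general, the complement of a closed submanifold carries a complete conformal metric of
scalar curvature $-n(n-1)$ exactly when the dimension of the submanifold exceeds $(n-2)/2$.
Their work also provides such a metric $g_\Omega$ in each smooth domain $\Omega\subsetneq M$.
For a Euclidean ball, $g_\Omega$ is the hyperbolic metric.

Complete conformal metrics with negative Ricci curvatures exist in these domains as well,
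by results of Guan \cite{Guan} and of Gursky, Streets, and Warren \cite{GSW}.
Han and Shen \cite{HS} asked whether $g_\Omega$ itself is one of them, and answered the question
with two theorems. The purpose of this paper is to simplify the proofs of both.
The first theorem concerns convex domains.

\begin{theorem}[{\cite[Theorem 1.1]{HS}}]\label{thm-convex}
For any bounded convex domain $\Omega\subset\mathbb R^n$, $n\ge3$, all sectional curvatures of
$g_\Omega$ are negative and all Ricci curvatures of $g_\Omega$ are strictly less than $-n/2$.
\end{theorem}

Write $g_\Omega=v^{-2}g_E$, with $g_E$ the Euclidean metric. The main point is the concavity of $v$.
In \cite{HS}, a boundary expansion and a maximum principle for $\Delta v$ yield $|\nabla v|<1$
in smooth domains. Two theorems of Kennington \cite{Ken} then give the concavity, and general
domains are treated by approximation. We avoid all of these steps by maximizing a quotient.
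The gradient terms then cancel, and no information at the boundary is needed other than $v=0$.

The two-point method is due to Korevaar \cite{Kor}, and moving the two points at different speeds
goes back to Kennington \cite{Ken}. See \cite{ALL} for the related method of convex envelopes,
and the recent preprint of Wu \cite{Wu} for convexity and dilation arguments in the
$\sigma_k$-version of the problem. For the passage from concavity to strict inequalities,
we repeat a short argument from \cite{HS}.

\smallskip

The second theorem, which occupies most of \cite{HS}, goes in the opposite direction.

\begin{theorem}[{\cite[Theorem 1.2]{HS}}]\label{thm-blowup}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$, and let
$\Gamma\subset M$ be a nonempty finite disjoint union of closed smooth embedded submanifolds,
each of dimension at most $(n-2)/2$. If $(M,g)$ is conformally equivalent to the standard sphere
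$S^n$, assume that $\Gamma$ is not a single point. Let $\Omega_i$ be an increasing sequence of
smooth domains with union $M\setminus\Gamma$, and set $g_i=g_{\Omega_i}$.
Then, the supremum of the Ricci curvatures of $g_i$ in $\Omega_i$ tends to $+\infty$ as $i\to\infty$.
In particular, $g_i$ has a positive Ricci curvature somewhere for all large $i$.
\end{theorem}

The hypothesis on $\Gamma$ combines the three cases listed in \cite{HS}. For $\Gamma$ a single point,
the contrapositive is the rigidity result \cite[Theorem 1.3]{HS}: a uniform bound on the Ricci
curvatures forces $M$ to be conformally equivalent to $S^n$.

The proof in \cite{HS} uses the solution of the Yamabe problem and branches according to the sign of
the Yamabe invariant and the geometry of $\Gamma$. At an isolated point, it branches further
according to the dimension and the vanishing order of the Weyl tensor, and relies on expansions of
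the Green's function and on the positive mass theorem. Han, Shen, and Wang \cite{HSW} later
allowed more general sets $\Gamma$ and located the blow-up. They also use the Yamabe invariant
and the positive mass theorem.

Our proof has no cases. Write $g_i=v_i^{-2}g$ and suppose that the Ricci curvatures stay bounded above.
An inequality along geodesics bounds the Lipschitz constant of $v_i$ in terms of $\max v_i$,
while an explicit barrier shows that this Lipschitz constant diverges. Hence $\max v_i\to\infty$,
and a subsequence of $v_i/\max v_i$ converges to a function $w$ for which $w^{-2}g$ is
\emph{Ricci-flat}. A linear ordinary differential equation shows that this metric has an
asymptotically Euclidean end, and so it is Euclidean by volume comparison. The positive mass theorem
is not needed because the whole Ricci tensor of the limit vanishes, and not only its trace.

Two ideas here are borrowed. Gursky and Viaclovsky \cite{GV} identified the sphere by applying
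volume comparison to a normalized singular limit in their work on $\sigma_k$-curvature equations;
see also Trudinger and Wang \cite{TW}. The linear equation is the parallel transport of the
tractor connection of Bailey, Eastwood, and Gover \cite{BEG}. Gover \cite{Gov} used it to show that
the zeros of a globally smooth $w$ are isolated and correspond to asymptotically locally Euclidean ends.
Our $w$ is at first only Lipschitz across its zeros, and we derive what we need directly.

\smallskip

Section \ref{sec-Prelim} fixes the notation and states the classical results that we use.
Theorem \ref{thm-convex} is proved in Section \ref{sec-Convex}, and Theorem \ref{thm-blowup}
in Section \ref{sec-Compact}. These two sections are independent of each other.

\section{Preliminaries}\label{sec-Prelim}

Let $S_g$ be the scalar curvature of $g$ and
$$A=\frac1{n-2}\Big(\Ric_g-\frac{S_g}{2(n-1)}g\Big)$$
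be its Schouten tensor. Derivatives, norms, and traces are taken with respect to $g$ unless
indicated otherwise. For a positive smooth function $v$, set
\begin{equation}\label{eq-P}
P[v]=v\nabla^2v-\frac12|\nabla v|^2g+v^2A.
\end{equation}
Note that $P[tv]=t^2P[v]$ for constants $t>0$. By the standard formulas for conformal changes
\cite[Chapter 1]{Besse}, the Schouten tensor of $h=v^{-2}g$ is $v^{-2}P[v]$.
If $X$ is a unit vector for $g$, then $vX$ is a unit vector for $h$, and
\begin{equation}\label{eq-Ric}
\Ric_h(vX,vX)=(n-2)P[v](X,X)+\tr P[v],\qquad S_h=2(n-1)\tr P[v].
\end{equation}
If $g$ is flat and $X,Y$ are orthonormal for $g$, the sectional curvature of $h$ on their span is
\begin{equation}\label{eq-Sec}
P[v](X,X)+P[v](Y,Y).
\end{equation}

As in \cite{HS}, the metric $g_\Omega$ is $u^{\frac4{n-2}}g$, where $u$ is the positive solution of
\begin{equation}\label{eq-u}
\Delta u-\frac{n-2}{4(n-1)}S_gu=\frac{n(n-2)}4u^{\frac{n+2}{n-2}}\quad\text{in }\Omega,
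\qquad u=\infty\quad\text{on }\partial\Omega.
\end{equation}
Equivalently, $g_\Omega=v^{-2}g$, where $v=u^{-\frac2{n-2}}\in C^\infty(\Omega)\cap C(\overline\Omega)$
is positive in $\Omega$ and satisfies
\begin{equation}\label{eq-v}
\tr P[v]=v\Delta v-\frac n2|\nabla v|^2+v^2\tr A=-\frac n2\quad\text{in }\Omega,
\qquad v=0\quad\text{on }\partial\Omega.
\end{equation}
We use no other property of $v$. In a nonsmooth bounded convex domain, $v$ is the increasing
limit of the solutions in smooth convex subdomains. It still vanishes on the boundary, since
comparison with supporting half-spaces gives $v\le\dist(\cdot,\partial\Omega)$.

Besides the maximum principle, we need two classical theorems.

\smallskip\noindent
\emph{The Bishop-Gromov theorem} (see \cite{Pet}). Let $(V,h)$ be a complete connected $n$-manifold
with $\Ric_h\ge0$, and let $\omega_n$ be the volume of the Euclidean unit ball.
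For $a\in V$, the ratio $\Vol_hB^h_R(a)/(\omega_nR^n)$ is nonincreasing in $R$ and at most $1$.
If it tends to $1$ as $R\to\infty$, then $(V,h)$ is isometric to $\mathbb R^n$.

\smallskip\noindent
\emph{Kuiper's theorem} \cite{Kui}. A closed, simply connected, locally conformally flat manifold
is conformally equivalent to the standard sphere.

\smallskip
We also recall that local conformal flatness is equivalent to the vanishing of the Weyl tensor
if $n\ge4$, and of the Cotton tensor if $n=3$; see \cite[Chapter 1]{Besse}.

\section{Convex Domains in Euclidean Spaces}\label{sec-Convex}

In this section, $g=g_E$, and the equation in \eqref{eq-v} reads
\begin{equation}\label{eq-flat}
v\Delta v=\frac n2\big(|\nabla v|^2-1\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-convex}]
\emph{Step 1. The function $v$ is concave.}
Assume $0\in\Omega$ and fix $\theta\in(0,1)$. The function $\widetilde v(z)=v(\theta z)/\theta$
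is a positive solution of \eqref{eq-flat} in $\theta^{-1}\Omega\supset\overline\Omega$. Set
$$\lambda=\max_{x,y\in\overline\Omega}\frac{v(x)+v(y)}{2\widetilde v\big(\frac{x+y}2\big)}>0.$$
We claim that $\lambda\le1$. Take a pair $(x,y)$ attaining the maximum, and write
$$z=\frac{x+y}2,\quad a=v(x),\quad b=v(y),\quad m=\frac{a+b}2=\lambda\widetilde v(z)>0,
\quad \xi=\lambda\nabla\widetilde v(z).$$
If $a>0$, then $x\in\Omega$, and the maximality in $x$ gives $\nabla v(x)=\xi$.
Likewise, $\nabla v(y)=\xi$ if $b>0$. For any unit vector $e$, the function
$$t\mapsto v(x+tae)+v(y+tbe)-2\lambda\widetilde v(z+tme)$$
is defined and smooth for small $|t|$, because a point on $\partial\Omega$ is not moved.
It is nonpositive and vanishes at $t=0$. Summing its second derivatives at $t=0$ over an
orthonormal basis, we get
$$a^2\Delta v(x)+b^2\Delta v(y)\le2\lambda m^2\Delta\widetilde v(z),$$
where a term on the left is omitted if its coefficient is zero. By \eqref{eq-flat} and
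$m=\lambda\widetilde v(z)$, this is
$$nm\big(|\xi|^2-1\big)\le nm\big(|\xi|^2-\lambda^2\big).$$
Hence $\lambda\le1$. Letting $\theta\to1$, we obtain $v(x)+v(y)\le2v(\frac{x+y}2)$ for all
$x,y\in\Omega$. Therefore, $\nabla^2v\le0$.

\smallskip
\emph{Step 2. The tensor $P[v]$ is negative definite.}
Fix a unit vector $e$, and write $u=v^{-k}$ with $k=(n-2)/2$. By Step 1,
\begin{equation}\label{eq-uee}
uu_{ee}=kv^{-2k-2}\big[(k+1)v_e^2-vv_{ee}\big]\ge k^2v^{-2k-2}v_e^2=u_e^2.
\end{equation}
Write \eqref{eq-u} as $\Delta u=f(u)$, and note that $f''>0$. Then, $u_{ee}\ge0$ and
$$\Delta u_{ee}=f'(u)u_{ee}+f''(u)u_e^2\le\big[f'(u)+uf''(u)\big]u_{ee}.$$
Since $u$ blows up at both ends of each chord of $\Omega$, $u_{ee}$ is not identically zero.
The strong maximum principle gives $u_{ee}>0$ in $\Omega$. By the first equality in \eqref{eq-uee},
$v_e$ and $v_{ee}$ have no common zero. As $v_{ee}\le0$, we conclude
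$$P[v](e,e)=vv_{ee}-\frac12|\nabla v|^2<0.$$
Both assertions now follow from \eqref{eq-Ric}, \eqref{eq-Sec}, and $\tr P[v]=-n/2$.
\end{proof}

\section{Domains in Closed Manifolds}\label{sec-Compact}

In this section, $(M,g)$ is closed and connected, and $\Lambda\ge0$ is a constant with $A\le\Lambda g$.
We write $\Lip(v)\in[0,\infty]$ for the Lipschitz constant of a function $v$ on $(M,g)$.
We begin with an upper bound for it.

\begin{lemma}\label{lem-upper}
Let $v\ge0$ be continuous in $M$ and smooth in $\{v>0\}$, and set $m=\max v$.
If $P[v]\ge-Kg$ in $\{v>0\}$ for a constant $K\ge0$, then
$$\Lip(v)^2\le2(K+\Lambda m^2).$$
\end{lemma}

\begin{proof}
It suffices to bound $|\nabla v|$ in $\{v>0\}$. Suppose that $v(x)>0$ and
$|\nabla v(x)|^2>2(K+\Lambda m^2)$. Let $\gamma:[0,\infty)\to M$ be the unit speed geodesic leaving $x$
in the direction of $\nabla v(x)$, and set $\varphi=v\circ\gamma$. By \eqref{eq-P},
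$$\varphi\varphi''\ge\frac12(\varphi')^2-K-\Lambda m^2\quad\text{wherever }\varphi>0.$$
Thus, $\varphi''>0$ whenever $\varphi\ge\varphi(0)$ and $\varphi'\ge\varphi'(0)$.
These two inequalities therefore persist for all $t\ge0$. Since $\varphi'(0)=|\nabla v(x)|>0$,
the function $\varphi$ is unbounded, which contradicts $\varphi\le m$.
\end{proof}

Next, we prove a lower bound. It is a form of the nonexistence results in \cite{LN} and \cite{AM},
and is the only place where the dimension of $\Gamma$ matters.

\begin{lemma}\label{lem-lower}
Let $\Gamma$ and $\Omega_i$ be as in Theorem \ref{thm-blowup}, and let $v_i$ be the solution of
\eqref{eq-v} in $\Omega_i$, extended by zero to $M$. Then, $\Lip(v_i)\to\infty$ as $i\to\infty$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a component of $\Gamma$, of dimension $d$, and set $\rho=\dist(\cdot,\Sigma)$.
Where $\rho$ is small and positive, it is smooth and satisfies
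$$|\nabla\rho|=1,\qquad\rho\Delta\rho=n-d-1+O(\rho).$$
For small $\delta>0$, consider the compact shell
$$N=\{e^{-2\pi/\delta}\le\rho\le e^{-\pi/\delta}\}\subset M\setminus\Gamma,$$
and the function $\psi=\rho s$ in $N$, with $s=\sin(\delta\log\rho)$.
It is positive in the interior of $N$ and zero on $\partial N$. With $c=\cos(\delta\log\rho)$, we have
$$\nabla\psi=(s+\delta c)\nabla\rho,\qquad
\psi\Delta\psi=s(s+\delta c)\rho\Delta\rho+s(\delta c-\delta^2s).$$
Since $\rho\le\delta$ in $N$ and $d\le(n-2)/2$, it follows that
$$\tr P[\psi]=\Big(n-d-1-\frac n2\Big)s^2+O(\delta)\ge-C\delta,$$
where $C>0$ is independent of $\delta$.

For all large $i$, we have $N\subset\Omega_i$. Then, $v_i/\psi$ attains a minimum $t>0$ in the interior
of $N$. At the minimum point, $v_i$ and $t\psi$ have the same value and the same gradient, and
$\Delta v_i\ge t\Delta\psi$. Hence, at this point,
$$-\frac n2=\tr P[v_i]\ge t^2\tr P[\psi]\ge-C\delta t^2.$$
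On the level set $\rho=e^{-3\pi/(2\delta)}$, we have $s=1$ and so $v_i\ge t\rho$.
Since $v_i=0$ on $\Sigma$, we obtain $\Lip(v_i)^2\ge t^2\ge n/(2C\delta)$ for all large $i$.
As $\delta$ is arbitrarily small, the lemma follows.
\end{proof}

We now classify the possible limits of $v_i/\max v_i$.

\begin{prop}\label{prop-rigid}
Let $w\ge0$ be a Lipschitz function in $M$ such that $Z=\{w=0\}$ and $U=\{w>0\}$ are both nonempty.
Assume that $w$ is smooth in $U$ and $P[w]=0$ in $U$.
Then, $Z$ is a single point and $(M,g)$ is conformally equivalent to $S^n$.
\end{prop}

\begin{proof}
\emph{Step 1. There are a point $p\in Z$ and a constant $\kappa>0$ such that, in normal coordinates at $p$,}
\begin{equation}\label{eq-quadratic}
w=\kappa|x|^2+O(|x|^3).
\end{equation}
In $U$, set $q=|\nabla w|^2/(2w)$. The equation $P[w]=0$ and the definition of $q$ give
\begin{equation}\label{eq-system}
\nabla^2w=qg-wA,\qquad dq=\frac{\nabla^2w(\nabla w,\cdot)-q\,dw}{w}=-A(\nabla w,\cdot).
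\end{equation}
Thus, along any curve $\gamma$ in $U$, the triple $(w,\nabla w,q)$ solves the linear system
\begin{equation}\label{eq-ode}
W'=\langle X,\gamma'\rangle,\qquad \nabla_{\gamma'}X=Q\gamma'-WA\gamma',\qquad Q'=-A(X,\gamma')
\end{equation}
for the unknowns $(W,X,Q)$. The coefficients of this system are smooth in all of $M$.

Choose a ball $B_r(a)\subset U$, with $r$ less than the injectivity radius of $M$, whose closure
meets $Z$ in exactly one point $p$. For instance, take $b\in U$ close to $Z$, a point $p\in Z$ nearest to $b$,
and the midpoint $a$ of the minimizing geodesic from $b$ to $p$.
Solve \eqref{eq-ode} along the radial geodesics from $a$, with the initial value $(w,\nabla w,q)(a)$.
This defines a smooth triple $(W,X,Q)$ in a ball about $a$ of radius greater than $r$.
By uniqueness for linear systems, the triple is nowhere $(0,0,0)$, and it equals $(w,\nabla w,q)$
on each radial segment from $a$ contained in $U$. In particular, the relations
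$$W=w,\quad\nabla W=X,\quad\nabla^2W=Qg-WA,\quad|X|^2=2WQ,\quad Q\ge0$$
hold in $B_r(a)$, and by continuity in its closure. At $p$, we get $W=0$, hence $X=0$,
and hence $Q>0$. Therefore, $W$ has the expansion \eqref{eq-quadratic} with $\kappa=Q(p)/2$.

It remains to check that $w=W$ near $p$. The function $W$ is positive in
$\overline{B_r(a)}\setminus\{p\}$ and in a punctured neighborhood of $p$.
So it is positive in $B_{r'}(a)\setminus\{p\}$ for some $r'>r$.
A radial segment from $a$ in $B_{r'}(a)$ that misses $p$ cannot meet $Z$, because $W$ would vanish
at the first point where it did. Thus, $w=W$ on all such segments. Their union is dense, and so
$w=W$ in $B_{r'}(a)$.

\smallskip
\emph{Step 2. Let $V$ be the component of $U$ containing $a$, and set $h=w^{-2}g$.
Then, $(V,h)$ is isometric to $\mathbb R^n$.}
By \eqref{eq-Ric}, $h$ is Ricci-flat. It is complete, since $|d\log w|_h=|\nabla w|$ is bounded and
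the sets $V\cap\{w\ge\varepsilon\}$, $\varepsilon>0$, are compact.
By Step 1, $V$ contains a punctured neighborhood of $p$. There we use the coordinates
$y=x/(\kappa|x|^2)$, for which $|dy|^2=\kappa^{-2}|x|^{-4}|dx|^2$. By \eqref{eq-quadratic},
$$h_{jk}(y)=\delta_{jk}+o(1)\quad\text{as }|y|\to\infty.$$
Integrating along rays, we get $\dist_h(a,y)\le(1+o(1))|y|$. Hence, for any $\varepsilon\in(0,1)$
and all large $R$, the ball $B^h_R(a)$ contains the region $\{R_0<|y|<(1-\varepsilon)R\}$, with $R_0$ fixed.
This implies
$$\liminf_{R\to\infty}\frac{\Vol_hB^h_R(a)}{\omega_nR^n}\ge1,$$
and the Bishop-Gromov theorem applies.

\smallskip
\emph{Step 3. Conclusion.}
Let $D$ be a small open geodesic ball of $g$ about $p$. Then, $D\setminus\{p\}$ is an unbounded component
of the complement of the compact set $\partial D$ in $(V,h)\cong\mathbb R^n$.
Since $\mathbb R^n$ has only one end, $V\setminus D$ is compact. Thus, $V\cup\{p\}$ is both compact
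and open in $M$, and so equals $M$. In particular, $Z=\{p\}$.

As the one-point compactification of $\mathbb R^n$, $M$ is simply connected.
The Weyl tensor of $g$, or the Cotton tensor if $n=3$, vanishes in $M\setminus\{p\}$, and by continuity
in $M$. Kuiper's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-blowup}]
Suppose that the conclusion fails. After passing to a subsequence, the Ricci curvatures of $g_i=v_i^{-2}g$
have a common upper bound. By \eqref{eq-Ric}, so do the eigenvalues of $P[v_i]$.
Since their sum is $-n/2$, there is a constant $K$ such that
$$-Kg\le P[v_i]\le Kg\quad\text{in }\Omega_i.$$
Extend $v_i$ by zero to $M$, and set $m_i=\max v_i$. Lemma \ref{lem-upper} gives
$\Lip(v_i)^2\le2(K+\Lambda m_i^2)$. Hence, $m_i\to\infty$ by Lemma \ref{lem-lower}.

The functions $w_i=v_i/m_i$ are then uniformly Lipschitz. A subsequence converges uniformly to a
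Lipschitz function $w\ge0$, with $\max w=1$ and $w=0$ on $\Gamma$.
On each compact subset of $U=\{w>0\}$, the $w_i$ have a positive lower bound for large $i$, and
$$\nabla^2w_i=\frac1{w_i}\Big(\frac{P[v_i]}{m_i^2}+\frac12|\nabla w_i|^2g\Big)-w_iA.$$
The right-hand side is locally bounded in $U$, so $w_i\to w$ in $C^1_{\mathrm{loc}}(U)$.
It then converges locally uniformly, so $w_i\to w$ in $C^2_{\mathrm{loc}}(U)$, and
$$\nabla^2w=\frac{|\nabla w|^2}{2w}g-wA\quad\text{in }U.$$
This identity shows inductively that $w$ is smooth in $U$, and it says that $P[w]=0$.
By Proposition \ref{prop-rigid}, $\Gamma$ is a single point and $(M,g)$ is conformally equivalent to $S^n$.
This is the case excluded by the hypothesis.
\end{proof}

\begin{remark}
The excluded case is a true exception. As noted in \cite{HS}, $g_\Omega$ is hyperbolic when $\Omega$ is the
complement of a closed round ball in $S^n$, however small the ball is.
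We also point out that our argument uses the curvature bound in all of $\Omega_i$.
It does not recover the finer results of \cite{HSW} on where the curvatures blow up.
\end{remark}

\end{document}
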